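\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand\ord{\operatorname{ord}}
\newcommand\Av{\operatorname{Av}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\scal{\operatorname{scal}}
\newcommand\tr{\operatorname{tr}}
\newcommand\vol{\operatorname{vol}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\cH{\mathcal H}
\newcommand\cR{\mathcal R}
\newcommand\ve{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Zero Sets of Conformal Killing Tensor Fields]
{A Sharp Bound for the Zero Set\\ of a Conformal Killing Symmetric Tensor Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dairbekov and Sharafutdinov proved that a nonzero trace-free conformal Killing
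tensor field cannot vanish on a hypersurface. We prove that, on any connected smooth
Riemannian manifold of dimension $n\ge3$, the $(n-2)$-dimensional measure of the
zero set of such a field is locally bounded by a constant times the rank. The
constant depends only on the metric. On a closed manifold the bound is an explicit
curvature integral, and it is attained on the round sphere for every dimension and
every rank. One consequence is that a closed three-manifold of negative Ricci
curvature has no nonzero trace-free conformal Killing field of any positive rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n$. We write
$C^\infty(S^m\tau'_M)$ for the space of smooth symmetric covariant tensor fields
of rank $m$, and $d$ for the symmetrized covariant derivative. A field
$u\in C^\infty(S^m\tau'_M)$ is a {\it Killing} field if $du=0$. It is a
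{\it trace-free conformal Killing} field if
\begin{equation}\label{ck}
du=g\,u',\qquad \tr u=0
\end{equation}
for some $u'\in C^\infty(S^{m-1}\tau'_M)$, where $g\,u'$ is the symmetric product.
For $m=1$ the solutions of \eqref{ck} are the infinitesimal conformal
transformations. Killing fields are the first integrals of the geodesic flow that
are polynomial in the velocity. Conformal Killing fields also arise as obstructions
in tensor tomography \cite{DS,GPSU}.

The main result of Dairbekov and Sharafutdinov \cite[Theorem 1.3]{DS} says that a
solution of \eqref{ck} on a connected manifold is zero as soon as its zero set
$$
Z(u)=\{x\in M\mid u(x)=0\}
$$
contains a hypersurface. A shorter proof is given in \cite{HMS}, and the theorem
is extended to fields with values in a vector bundle in \cite[Theorem 1.4]{GPSU}.
For first order elliptic systems with the strong unique continuation property,
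B\"ar \cite{Bar} proved that the zero set of a nonzero solution lies in countably
many submanifolds of codimension two and has locally finite $(n-2)$-dimensional
measure. These results leave open how large $Z(u)$ can be, and how its size depends
on the rank. This is the question we answer.

From now on, $n\ge3$, $m\ge1$, and $M$ is connected. The {\it order} $\ord_xu$ is
the least $k$ such that $\nabla^ku(x)\ne0$. It is finite if $u\not\equiv0$
\cite[Theorem 1.1]{DS}. We denote the Hausdorff measure by $\cH^{n-2}$. The least
and the greatest sectional curvature at a point are $K_{\min}$ and $K_{\max}$, and
$|R|=\max(|K_{\min}|,|K_{\max}|)$.

\begin{Theorem}\label{local}
Let $u\not\equiv0$ be a trace-free conformal Killing field of rank $m$ on a
Riemannian manifold $(M,g)$, possibly with boundary. Then $Z(u)$ is covered by
countably many smooth submanifolds of dimension $n-2$, and
\begin{equation}\label{loc}
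\int\limits_{Z(u)}\varphi^2\ord_xu\,d\cH^{n-2}\le
C_n\,m\int\limits_M\big(|\nabla\varphi|^2+|\varphi|\,|\nabla^2\varphi|
+|R|\,\varphi^2\big)\,dV
\end{equation}
for every real $\varphi\in C_0^\infty(M\setminus\partial M)$. The constant $C_n$
depends only on $n$. In particular, for every compact
$Q\subset M\setminus\partial M$ there is a constant $C(Q,g)$, independent of $u$
and $m$, such that
$$
\cH^{n-2}\big(Z(u)\cap Q\big)\le C(Q,g)\,m .
$$
\end{Theorem}

Near $\partial M$, the submanifolds are taken in an extension of $M$. The covering
statement already contains \cite[Theorem 1.3]{DS}. It is of the kind proved by
B\"ar, and we do not regard it as new. What is new is estimate \eqref{loc}. It is
linear in the rank, it involves no norm or doubling index of $u$, and it does not
require the metric to be analytic. It fails for $n=2$, where \eqref{ck} is locally
the Cauchy--Riemann system.

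On a closed manifold we can give the exact constant. Let
$\cR(a,b,c,e)=\langle R(a,b)e,c\rangle$ be the curvature tensor, extended complex
multilinearly. Thus $\cR(e_1,e_2,e_1,e_2)$ is the sectional curvature of an
orthonormal pair $e_1,e_2$. Set
\begin{equation}\label{kappa}
\kappa(x)=\inf_\eta\,\max_{z,w}\ \frac12\,(\cR+\eta)(z,w,\bar z,\bar w).
\end{equation}
Here $\eta$ runs over the real exterior $4$-forms on $T_xM$, $z=e_1+ie_2$ for an
orthonormal pair $e_1,e_2\in T_xM$, and $w$ is a complex unit vector orthogonal to
$e_1$ and $e_2$. Finally, let $\scal$ be the scalar curvature, and put
\begin{equation}\label{Lambda}
\Lambda=\min\Big\{(n-1)\kappa,\ \ \frac{\scal-(n-1)(n-2)K_{\min}}2\Big\}.
\end{equation}
This is a continuous function on $M$. It has the following properties
(Lemma~\ref{Lam}), where $\Ric_{\max}$ and $\cR_{\max}$ are the greatest
eigenvalues of the Ricci tensor and of the curvature operator:
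\begin{equation}\label{Lbounds}
\begin{gathered}
\Lambda=\Ric_{\max}\ \text{ if }n=3,\qquad \Lambda\le3K_{\max}\ \text{ if }n=4,\\
\Lambda\le(n-1)\cR_{\max}\ \text{ for every }n.
\end{gathered}
\end{equation}

\begin{Theorem}\label{global}
Let $u\not\equiv0$ be a trace-free conformal Killing field of rank $m$ on a closed
Riemannian manifold $(M,g)$. Then
\begin{equation}\label{glob}
\cH^{n-2}\big(Z(u)\big)\le\int\limits_{Z(u)}\ord_xu\,d\cH^{n-2}
\le\frac m{2\pi}\int\limits_M\Lambda\,dV .
\end{equation}
On the unit sphere $S^n$ the right-hand side equals $m\vol(S^{n-2})$. For all
$n\ge3$ and $m\ge1$ there is a field on $S^n$ for which both inequalities are
equalities.
\end{Theorem}

Inequality \eqref{glob} is the higher dimensional counterpart of the fact that a
holomorphic section of the $m$th power of the tangent bundle of a closed Riemann
surface has $m\chi(M)$ zeros. The left-hand side is nonnegative, so the inequality
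is informative even when $u$ has no zeros.

\begin{Corollary}\label{vanish}
Let $(M,g)$ be closed, and suppose that $\int_M\Lambda\,dV<0$ for some metric
conformal to $g$. Then every trace-free conformal Killing field of positive rank
is zero, and every Killing field is a constant multiple of a power of $g$. The
hypothesis holds in particular if
$$
n=3\ \text{ and }\ \int\limits_M\Ric_{\max}dV<0,\qquad\text{or}\qquad
n=4\ \text{ and }\ \int\limits_MK_{\max}\,dV<0 .
$$
\end{Corollary}

For $m=1$, the Bochner--Yano theorem \cite{YB} gives vanishing under negative
Ricci curvature. For arbitrary rank, \cite[Theorem 1.6]{DS} assumes that the
sectional curvature is nonpositive everywhere and negative at some point.
Corollary~\ref{vanish} shows that in dimension three the Ricci hypothesis suffices
for all ranks, even in integrated form. This is false in every dimension $n\ge4$
(Section~\ref{ex}). By Lohkamp's theorem \cite{Lo}, metrics of negative Ricci
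curvature are $C^0$-dense on every closed three-manifold. So on every such
manifold there is a $C^2$-open and $C^0$-dense set of metrics whose geodesic flows
have no nontrivial polynomial integral of any degree. That a generic metric has no
such integral was proved by Kruglikov and Matveev \cite{KM}.

The proofs apply equally to {\it twisted} fields. These are the solutions of
\eqref{ck} with values in a Hermitian vector bundle $E$ with a unitary connection.
Let $\Omega$ be the curvature of $E$, and let $|\Omega|$ be the greatest operator
norm of $\Omega(e_1,e_2)$ over orthonormal pairs $e_1,e_2$ at a point.

\begin{Theorem}\label{twisted}
Theorem~\ref{local} and inequality \eqref{glob} hold for twisted fields, with
$|R|$ replaced by $|R|+|\Omega|/m$ and $\Lambda$ replaced by
$\Lambda+(n-1)|\Omega|/m$. In particular, a closed manifold carries no nonzero
twisted field of rank $m$ if $\int_M\big(m\Lambda+(n-1)|\Omega|\big)\,dV<0$.
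\end{Theorem}

The last statement extends to $n\ge3$ the kind of integral criterion that
Guillarmou, Paternain, Salo, and Uhlmann found for surfaces
\cite[Theorem 1.5]{GPSU}. They ask there for further vanishing criteria in higher
dimensions.

Two questions are not settled here. We do not know whether $\Lambda$ can be
replaced by $(n-1)K_{\max}$ when $n\ge5$, so in those dimensions
Corollary~\ref{vanish} is not claimed to contain the vanishing statement of
\cite[Theorem 1.6]{DS}. We also do not address the conjecture made after
\cite[Theorem 1.7]{DS} on manifolds without conjugate points.

The method is to evaluate $u$ on complex null vectors and to integrate by parts
the logarithm of the resulting function, as in the Poincar\'e--Lelong formula.
Viewing tensors as fiberwise holomorphic objects is the Borel--Weil point of view;
see \cite{CL}, and \cite{CLMS} for a related calculus on the frame bundle. For
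$n=3$, the operators we use define LeBrun's twistor CR structure \cite{LB}. The
$4$-form in \eqref{kappa} is Thorpe's device \cite{Th}.

\bigskip

Section~\ref{alg} restates \eqref{ck} in terms of null vectors. In
Section~\ref{ops} we derive three pointwise identities on the frame bundle. They
involve a nonnegative density $h$, and Section~\ref{zero} shows that the integral
of $h$ controls the measure of $Z(u)$. Sections~\ref{pglobal} and~\ref{plocal}
bound this integral from above, which proves Theorems~\ref{global}
and~\ref{local}. Section~\ref{ex} contains the examples, including those that
attain \eqref{glob}. In Sections \ref{alg}--\ref{plocal} the field $u$ is
$E$-valued, so Theorem~\ref{twisted} is proved at the same time. The untwisted
case is $E=M\times\mathbb C$ with the trivial connection.

\section{Symmetric tensors on the null cone}\label{alg}

We extend $g=\langle\cdot,\cdot\rangle$ and all tensors complex multilinearly. The
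Hermitian product of $E$ is written $(\cdot,\cdot)$ and is linear in the first
argument. A vector $z\in T_xM\otimes\mathbb C$ is {\it null} if
$\langle z,z\rangle=0$. The nonzero null vectors are the positive multiples of the
vectors $e_1+ie_2$ with $e_1,e_2$ orthonormal.

\begin{Lemma}\label{null}
A symmetric tensor $a$ satisfies $a(z,\dots,z)=0$ for all null $z$ if and only if
it is a symmetric multiple of $g$. If $a$ is trace-free and nonzero, then
$a(z,\dots,z)\ne0$ for $z=e_1+ie_2$ and almost every orthonormal pair $e_1,e_2$.
\end{Lemma}

\begin{proof}
The polynomial $\langle z,z\rangle$ is irreducible because $n\ge3$. This gives the
first statement. Trace-free tensors are orthogonal to the multiples of $g$. So in
the second statement $a(z,\dots,z)$ is a nonzero real analytic function on the
connected manifold of orthonormal pairs.
\end{proof}

Hence a trace-free field $u$ solves \eqref{ck} if and only if
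\begin{equation}\label{cknull}
(\nabla_zu)(z,\dots,z)=0\quad\text{for all null }z.
\end{equation}

We use one result of \cite{DS}, namely Theorem 1.1 there: {\it on a connected
manifold of dimension $n\ge3$, an untwisted solution of \eqref{ck} whose
derivatives of order at most $6m$ vanish at one point is zero.} The twisted
version follows from it.

\begin{Lemma}\label{finite}
If $u\not\equiv0$ is a twisted solution of \eqref{ck}, then $\ord_xu\le6m$ for all
$x\in M$.
\end{Lemma}

\begin{proof}
Put $l=6m$. Consider tensors with $l+1$ derivative indices and $m$ further
indices, symmetric and trace-free in the latter. Let $\Pi$ be the map that
symmetrizes over the innermost derivative index and the $m$ further indices, and
then takes the trace-free part in these $m+1$ indices. By the cited theorem in
$\mathbb R^n$, no nonzero homogeneous polynomial field of degree $l+1$ solves
\eqref{ck}. This means that $\Pi$ is injective on tensors symmetric in the
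derivative indices. The same then holds for $E$-valued tensors.

Differentiating \eqref{ck} gives $\Pi\nabla^{l+1}u=0$. By the Ricci identity,
$\nabla^{l+1}u$ differs from its symmetrization in the derivative indices by a
linear expression in lower derivatives. Therefore $\nabla^{l+1}u$ is a linear
function of $u,\dots,\nabla^lu$ with smooth coefficients. Along every curve,
$(u,\dots,\nabla^lu)$ thus solves a homogeneous linear ordinary differential
equation. So it vanishes everywhere or nowhere.
\end{proof}

\section{The operators $B$ and $D_j$}\label{ops}

Let $P$ be the bundle of orthonormal frames $(x;e_1,\dots,e_n)$. We write $\Av F$
for the mean of a function $F$ over a fiber of $P$ with respect to the Haar
measure, and we put $\int_PF=\int_M\Av F\,dV$.

Let $X_a$ be the vector field on $P$ that moves a frame by parallel transport in
the direction $e_a$. Let $Y_{ab}$ be the vertical field with
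$Y_{ab}e_c=\delta_{ac}e_b-\delta_{bc}e_a$. All these fields preserve the measure
on $P$, and the $Y_{ab}$ preserve the Haar measure on each fiber. They act on
sections of the pullback of $E$ through the connection. If a tensor field $T$ is
evaluated on vectors of the frame, then $X_a$ replaces $T$ by $\nabla_{e_a}T$,
while $Y_{ab}$ acts on the arguments by the Leibniz rule.

In what follows, the summation indices $j,k$ run from $3$ to $n$. Put
$$
z=e_1+ie_2,\qquad B=X_1+iX_2,\qquad D_j=Y_{1j}-iY_{2j},
$$
and let $K=\cR(e_1,e_2,e_1,e_2)$. Then
\begin{equation}\label{rules}
\begin{aligned}
D_jz&=2e_j,&\qquad D_j\bar z&=0,&\qquad D_je_k&=-\delta_{jk}\bar z,\\
\bar D_j\bar z&=2e_j,&\qquad\bar D_jz&=0,&\qquad\bar D_je_k&=-\delta_{jk}z.
\end{aligned}
\end{equation}
Since $4K=\cR(z,\bar z,\bar z,z)$, these rules give
\begin{equation}\label{DK}
\bar D_jK=\cR(z,e_j,\bar z,z)=\cR(z,\bar z,e_j,z)
=-2i\langle R(e_1,e_2)z,e_j\rangle .
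\end{equation}

Fix a solution $u\not\equiv0$ of \eqref{ck}, and set $U=u(z,\dots,z)$.

\begin{Lemma}\label{Ueq}
We have $BU=0$, $\bar D_jU=0$, and
\begin{gather*}
\bar D_kD_jU=-2m\delta_{jk}U,\qquad BD_jU=-2X_jU,\\
B\bar BU=-2mKU-\frac12\sum_j\bar D_jK\cdot D_jU-2i\,\Omega(e_1,e_2)U .
\end{gather*}
\end{Lemma}

\begin{proof}
The equality $BU=0$ is \eqref{cknull}. By \eqref{rules}, $\bar D_jU=0$ and
$D_jU=2m\,u(e_j,z,\dots,z)$. Applying $\bar D_k$ gives the formula for
$\bar D_kD_jU$. Applying $D_j$ to \eqref{cknull} gives $2X_jU+BD_jU=0$.

Finally, $B\bar BU=[B,\bar B]U=-2i[X_1,X_2]U$. By the Ricci identity,
$$
[X_1,X_2]U=\Omega(e_1,e_2)U-m\,u\big(R(e_1,e_2)z,z,\dots,z\big).
$$
It remains to substitute
$R(e_1,e_2)z=iKz+\sum_j\langle R(e_1,e_2)z,e_j\rangle e_j$ and to use \eqref{DK}.
\end{proof}

For $\ve>0$, define smooth functions on $P$ by
$$
t=|U|^2+\ve,\qquad f=\log t,\qquad\theta=|U|^2/t\in[0,1].
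$$
Consider the Hermitian form
$$
H(a,b)=\frac{(a,b)}t-\frac{(a,U)(U,b)}{t^2}
$$
on $E$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Hpos}
H(a,a)\ge\ve|a|^2/t^2\ge0 .
\end{equation}
Put
$$
h=H(\bar BU,\bar BU),\quad v_{jk}=H(D_jU,D_kU),\quad
v=\sum_jv_{jj},\quad c_j=H(D_jU,\bar BU).
$$
Then $h\ge0$, the matrix $(v_{jk})$ is positive semidefinite, and
$\sum_j|c_j|^2\le hv$. All these quantities depend on $\ve$.

\begin{Lemma}\label{ids}
The following identities hold on $P$:
\begin{align}
\bar D_kD_jf&=v_{jk}-2m\theta\delta_{jk},\label{vv}\\
\Re BD_jf&=\Re c_j-X_jf,\label{hv}\\
(X_1^2+X_2^2)f&=h-G+\omega.\label{hh}
\end{align}
Here $\omega$ is a real function with $|\omega|\le2|\Omega|$, and
\begin{equation}\label{G}
G=2mK\theta+\frac12\Re\sum_j\bar D_jK\cdot D_jf .
\end{equation}
\end{Lemma}

\begin{proof}
Let each of $L,L'$ be one of the fields $\bar B,D_3,\dots,D_n$. Since
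$\bar LU=0$, we have $Lt=(LU,U)$. Likewise $\bar L't=(U,L'U)$. Differentiating
$Lf=(LU,U)/t$, we obtain
$$
\bar L'Lf=H(LU,L'U)+(\bar L'LU,U)/t .
$$
Now apply Lemma~\ref{Ueq}. For \eqref{hv}, note that $X_jf=2\Re(X_jU,U)/t$. For
\eqref{hh}, note that $\Re B\bar Bf=(X_1^2+X_2^2)f$, and put
$\omega=-2i(\Omega(e_1,e_2)U,U)/t$.
\end{proof}

Taking the trace of \eqref{vv} and averaging over a fiber, we get
\begin{equation}\label{mass}
\Av v=2m(n-2)\Av\theta\le2m(n-2).
\end{equation}
This is the source of the linear dependence on $m$.

\section{The zero set}\label{zero}

Let $Z_k$ be the set of points at which $u$ has order $k$. By Lemma~\ref{finite},
$Z(u)=Z_1\cup\dots\cup Z_{6m}$. For $x\in Z_k$, let $u_0(y)$, $y\in T_xM$, be the
leading Taylor term of $u$ at $x$. It is a nonzero homogeneous polynomial of
degree $k$ whose values are trace-free tensors. Put $U_0(y)=u_0(y)(z,\dots,z)$.
The lowest order term of \eqref{cknull} is
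\begin{equation}\label{flat}
\partial_zU_0=0\quad\text{for all null }z,
\end{equation}
where $\partial_z$ is the derivative with respect to $y$ in the direction $z$.

In local coordinates and a local trivialization of $E$, let $\Phi$ be the map to a
real Euclidean space formed by all partial derivatives of order $k-1$ of the
components of $u$. It vanishes on $Z_k$, and
\begin{equation}\label{ker}
\ker d_x\Phi=\{\xi\in T_xM\mid\partial_\xi u_0=0\}.
\end{equation}

\begin{Lemma}\label{cover}
Near each of its points, $Z_k$ is contained in a smooth submanifold of dimension
$n-2$.
\end{Lemma}

\begin{proof}
Suppose that the space \eqref{ker} has codimension at most one. Then
$u_0(y)=\langle y,\nu\rangle^ka$ for a unit vector $\nu$ and a nonzero trace-free
tensor $a$. By \eqref{flat}, $\langle z,\nu\rangle\,a(z,\dots,z)=0$ for all null
$z$. This contradicts Lemma~\ref{null}. Hence two components of $\Phi$ have
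independent differentials at $x$, and their common zero set is the required
submanifold. If $x\in\partial M$, we first extend these two functions smoothly
across the boundary.
\end{proof}

The lemma proves the covering statement of Theorem~\ref{local}. It also shows that
$Z(u)$ has volume zero. The next lemma is the link between $h$ and the measure of
$Z(u)$.

\begin{Lemma}\label{conc}
If $\chi\ge0$ is continuous and has compact support in $M\setminus\partial M$, then
$$
\liminf_{\ve\to0}\int\limits_P\chi h\ \ge\
\frac{4\pi}{n-1}\int\limits_{Z(u)}\chi\ord_xu\,d\cH^{n-2}.
$$
\end{Lemma}

\begin{proof}
By Lemma~\ref{cover}, $Z(u)\setminus\partial M$ is a countable disjoint union of
Borel sets, each of which lies in one $Z_k$ and in one submanifold of dimension
$n-2$. By inner regularity, it is enough to treat finitely many disjoint compact
subsets of these sets. They have disjoint neighborhoods, and $h\ge0$. So it
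suffices to prove the following claim. If $S$ is a submanifold of dimension $n-2$
and $A\subset Z_k\cap S$ is compact, then for all small $r>0$ the part of
$\int_P\chi h$ that lies over the tube
$$
\{\exp_sy\mid s\in A,\ y\in N_s,\ |y|<r\}
$$
has lower limit at least $\frac{4\pi k}{n-1}\int_A\chi\,d\cH^{n-2}$. Here $N_s$ is
the normal plane of $S$ at $s$.

Let $s$ be a density point of $A$ in $S$. Almost every point of $A$ is one. Since
$\Phi$ vanishes on $A$, its differential at $s$ vanishes on $T_sS$. By
\eqref{ker}, $u_0(y)$ depends only on the components $y_1,y_2$ of $y$ in an
orthonormal basis $\nu_1,\nu_2$ of $N_s$. For a frame at $s$, put
$$
z_a=\langle z,\nu_a\rangle,\qquad\ell(y)=z_2y_1-z_1y_2,\qquad
\delta=\Im(\bar z_1z_2)=\det\big(\langle e_a,\nu_b\rangle\big)_{a,b=1,2}.
$$
The real linear map $\ell:N_s\to\mathbb C$ has determinant $\delta$, and
$$
\partial_z\ell=0,\qquad\partial_{\bar z}\ell=2i\delta .
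$$
For almost every frame, $\delta\ne0$. In that case $U_0$ is a homogeneous
polynomial in $\ell$ and $\bar\ell$, and $\partial_z\bar\ell\ne0$. So \eqref{flat}
forces
$$
U_0=\ell^kb,\qquad b\in E_s .
$$
By Lemma~\ref{null}, $b\ne0$ for almost every frame.

Identify frames and fibers of $E$ along the normal geodesics by parallel
transport. This preserves the Haar measure. Put $\lambda=\ve^{1/(2k)}$. At the
point $\exp_s(\lambda y)$ we have, as $\ve\to0$,
$$
U=\lambda^k\big(\ell^kb+o(1)\big),\qquad
\bar BU=\lambda^{k-1}\big(2i\delta k\,\ell^{k-1}b+o(1)\big).
$$
Therefore, by \eqref{Hpos},
$$
\liminf_{\ve\to0}\lambda^2h\ \ge\
\frac{4\delta^2k^2|b|^2|\ell|^{2k-2}}{(1+|b|^2|\ell|^{2k})^2}.
$$
Using $\ell$ as a coordinate on $N_s$, we find that the integral of the right-hand
side over $N_s$ is
$$
4|\delta|\cdot2\pi\int\limits_0^\infty
\frac{k^2|b|^2\rho^{2k-1}}{(1+|b|^2\rho^{2k})^2}\,d\rho=4\pi k|\delta| .
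$$
In the variables $(s,y)$, the volume element of the tube is
$\lambda^2(1+o(1))\,dy\,d\cH^{n-2}(s)$, and the range $|y|<r/\lambda$ exhausts
$N_s$. We apply Fatou's lemma jointly in $s$, $y$, and the frame. This gives the
lower bound $4\pi k\Av|\delta|\int_A\chi\,d\cH^{n-2}$.

It remains to check that $\Av|\delta|=1/(n-1)$. Orthonormalize two independent
standard Gaussian vectors of $\mathbb R^n$. The resulting pair $e_1,e_2$ is
uniformly distributed and independent of the area spanned by the two vectors. The
mean of that area is
$$
\frac{\sqrt2\,\Gamma(\frac{n+1}2)}{\Gamma(\frac n2)}\cdot
\frac{\sqrt2\,\Gamma(\frac n2)}{\Gamma(\frac{n-1}2)}=n-1 .
$$
The projections of the two vectors to a fixed plane span $|\delta|$ times this
area. The mean of the projected area is $1$, by the same formula with $n=2$.
\end{proof}

\section{Proof of Theorem \ref{global} and Corollary \ref{vanish}}\label{pglobal}

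\begin{Lemma}\label{Lam}
The function $\Lambda$ is continuous and satisfies \eqref{Lbounds}. On the unit
sphere, $\Lambda=n-1$.
\end{Lemma}

\begin{proof}
Let $K_{ab}$ be the sectional curvature of the pair $e_a,e_b$. For $w=e_j$, the
expression in \eqref{kappa} equals $(K_{1j}+K_{2j})/2$, whatever $\eta$ is.
Averaging over frames gives $\kappa\ge\Av K=\scal/(n(n-1))$. So $\kappa$ is a
finite convex function of the curvature tensor, and hence is continuous.

If $n=3$, then $\eta=0$ and $w$ is a multiple of $e_3$. Thus
$2\kappa=\Ric_{\max}$. Also $\scal/2-K_{12}=\Ric(e_3,e_3)$, so both entries of
\eqref{Lambda} equal $\Ric_{\max}$.

For any $n$, we have $|z\wedge w|^2=2$. Hence $\kappa$ is at most the greatest
eigenvalue of $\cR+\eta$ on bivectors, for every $\eta$. The choice $\eta=0$ gives
$\kappa\le\cR_{\max}$.

For $n=4$ we use Thorpe's theorem \cite{Th}: {\it an algebraic curvature operator
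on $\mathbb R^4$ with nonnegative sectional curvature becomes positive
semidefinite after the addition of a suitable $4$-form.} Applied to
$K_{\max}\mathrm{Id}-\cR$, it gives $\kappa\le K_{\max}$.

On the unit sphere, $1=\Av K\le\kappa\le\cR_{\max}=1$, and the second entry of
\eqref{Lambda} is also $n-1$.
\end{proof}

We now estimate the curvature term \eqref{G}. This is done in each fiber
separately.

\begin{Lemma}\label{curv}
We have $|\Av G|\le2(n-1)m|R|$ on $M$. At every point outside $Z(u)$,
$$
\limsup_{\ve\to0}\Av G\le\frac{2m}{n-1}\,\Lambda .
$$
\end{Lemma}

\begin{proof}
Put $I=\Av\sum_j\bar D_jK\cdot D_jf$. We compute $I$ in two ways.

First, integrate by parts in the fiber and use \eqref{vv}. This gives
$I=-\Av\big(K(v-2m(n-2)\theta)\big)$. In particular, $I$ is real, and
$$
\Av G=nm\Av(K\theta)-\tfrac12\Av(Kv).
$$
Since $v\ge0$, formula \eqref{mass} gives the bound for $|\Av G|$, and also
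$$
\Av G\le m\Av\big(\theta\,(nK-(n-2)K_{\min})\big).
$$
Outside $Z(u)$, Lemma~\ref{null} shows that $\theta\to1$ almost everywhere on the
fiber. Hence
\begin{equation}\label{first}
\limsup_{\ve\to0}\Av G\le\frac m{n-1}\big(\scal-(n-1)(n-2)K_{\min}\big).
\end{equation}

Second, fix a $4$-form $\eta$ at the given point. Let $\kappa_\eta$ be the maximum
in \eqref{kappa} for this $\eta$, and put
$$
C_{jk}=(\cR+\eta)(z,e_j,\bar z,e_k).
$$
Apply $\bar D_k$ to $C_{jk}$, using \eqref{rules}. The first argument contributes
nothing. The second and third arguments give terms that vanish by skew symmetry.
The fourth gives $-(\cR+\eta)(z,e_j,\bar z,z)$, which is $-\bar D_jK$ by
\eqref{DK}. Therefore
$$
\sum_k\bar D_kC_{jk}=-(n-2)\bar D_jK .
$$
Integration by parts and \eqref{vv} now give
$$
(n-2)I=\Av\sum_{j,k}C_{jk}\bar D_kD_jf
=\Av\Big(\sum_{j,k}C_{jk}v_{jk}-2m\theta\tr C\Big).
$$
For $w=\sum_jw_je_j$ we have
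$\sum C_{jk}w_j\bar w_k=(\cR+\eta)(z,w,\bar z,\bar w)\le2\kappa_\eta|w|^2$. The
matrix $(v_{jk})$ is a sum of matrices of the form $(w_j\bar w_k)$. Hence
$\sum C_{jk}v_{jk}\le2\kappa_\eta v$. By \eqref{mass},
$$
\Av G\le m\Av\Big(\theta\Big(2\kappa_\eta+2K-\frac{\tr C}{n-2}\Big)\Big).
$$
Now $\tr C=\sum_j(K_{1j}+K_{2j})$ has mean $2(n-2)\Av K$. Letting $\ve\to0$ and
then taking the infimum over $\eta$, we get $\limsup\Av G\le2m\kappa$ outside
$Z(u)$. Together with \eqref{first}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Since $M$ is closed, the left-hand side of \eqref{hh} has integral zero over $P$.
Thus
$$
\int\limits_Ph\le\int\limits_M\big(\Av G+2|\Omega|\big)\,dV .
$$
Let $\ve\to0$. On the left, use Lemma~\ref{conc} with $\chi=1$. On the right, use
Lemma~\ref{curv} and Fatou's lemma, which applies because $\Av G$ is uniformly
bounded and $Z(u)$ has volume zero. We obtain
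$$
\frac{4\pi}{n-1}\int\limits_{Z(u)}\ord_xu\,d\cH^{n-2}
\le\int\limits_M\Big(\frac{2m}{n-1}\Lambda+2|\Omega|\Big)\,dV .
$$
This is \eqref{glob}, in the twisted form stated in Theorem~\ref{twisted}. The
statement about the sphere is proved in Section~\ref{ex}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{vanish}]
Condition \eqref{cknull} is conformally invariant: if $u$ solves \eqref{ck} for
$g$, then $\lambda^mu$ solves it for $\lambda g$ (see \cite[Section 1]{DS}). So
the first statement follows from \eqref{glob}.

Let $u$ be a Killing field of positive rank. Its trace-free part agrees with $u$
on null vectors, so it satisfies \eqref{cknull} and is therefore zero. Hence
$u=gu''$, and $g\,du''=du=0$. Thus $u''$ is a Killing field of rank $m-2$. Killing
fields of rank zero are constant, and induction on the rank finishes the proof.
The two special cases follow from \eqref{Lbounds}.
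\end{proof}

\section{Proof of Theorem \ref{local}}\label{plocal}

Let $\chi=\varphi^2$, regarded as a function on $P$. Put
$$
s=(X_1^2+X_2^2)\chi=\nabla^2\chi(z,\bar z),\qquad\tau=\tr\nabla^2\chi .
$$
Multiplying \eqref{hh} by $\chi$ and integrating by parts, we get
\begin{equation}\label{A}
\int\limits_P\chi h=\int\limits_Pfs+\int\limits_P\chi(G-\omega).
\end{equation}
We have no direct bound for $f$. We eliminate it by means of the other two
identities of Lemma~\ref{ids}.

By \eqref{rules}, $\bar D_js=2\nabla^2\chi(z,e_j)=2BX_j\chi$, and
$$
\sum_jD_j\big(\nabla^2\chi(z,e_j)\big)
=\sum_j\big(2\nabla^2\chi(e_j,e_j)-s\big)=2\tau-ns .
$$
Multiply the trace of \eqref{vv} by $s$ and integrate by parts twice. This gives
\begin{equation}\label{Bq}
2\int\limits_Pf(2\tau-ns)=\int\limits_Ps\big(v-2m(n-2)\theta\big).
\end{equation}
Next, multiply \eqref{hv} by $X_j\chi$, sum over $j$, and integrate by parts.
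Since $\sum_jX_j^2\chi=\tau-s$, the result is
\begin{equation}\label{Cq}
\int\limits_Pf(2\tau-ns)=\int\limits_P\sum_jX_j\chi\,\Re c_j+\int\limits_Pf(\tau-s).
\end{equation}
Observe that $(2\tau-ns)-2\big((2\tau-ns)-(\tau-s)\big)=(n-2)s$. Therefore
\eqref{Bq} and \eqref{Cq} give
\begin{equation}\label{fs}
(n-2)\int\limits_Pfs=\frac12\int\limits_Ps\big(v-2m(n-2)\theta\big)
-2\int\limits_P\sum_jX_j\chi\,\Re c_j .
\end{equation}

We estimate the two terms on the right. We have
$|s|\le4(|\nabla\varphi|^2+|\varphi||\nabla^2\varphi|)$, and this bound is
constant on each fiber. By \eqref{mass}, the first term is therefore at most
$$
8m(n-2)\int\limits_M\big(|\nabla\varphi|^2+|\varphi||\nabla^2\varphi|\big)\,dV .
$$
For the second term, the inequality $\sum_j|c_j|^2\le hv$ gives
$$
\frac2{n-2}\Big|\sum_jX_j\chi\,\Re c_j\Big|
\le\frac4{n-2}|\varphi||\nabla\varphi|\sqrt{hv}
\le\frac12\chi h+\frac8{(n-2)^2}|\nabla\varphi|^2v .
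$$
Substitute \eqref{fs} into \eqref{A}, and absorb $\frac12\int_P\chi h$ into the
left-hand side. Using \eqref{mass} again and the first statement of
Lemma~\ref{curv}, we arrive at
$$
\int\limits_P\varphi^2h\le C_n'\int\limits_M
\Big(m|\nabla\varphi|^2+m|\varphi||\nabla^2\varphi|
+\big(m|R|+|\Omega|\big)\varphi^2\Big)\,dV
$$
for every $\ve>0$. Lemma~\ref{conc} now yields \eqref{loc} and its twisted form.
The bound on a compact set $Q$ follows by choosing $\varphi=1$ on $Q$. The
covering statement is Lemma~\ref{cover}. This completes the proofs of
Theorems~\ref{local} and~\ref{twisted}.\qed

\section{Examples}\label{ex}

{\it Equality on the sphere.} Choose $m$ distinct great $(n-2)$-spheres in $S^n$.
Let $a_1,\dots,a_m$ be the covector fields dual to the infinitesimal rotations
about them. The symmetric product $a_1\cdots a_m$ is a Killing field. Its
trace-free part $u$ satisfies \eqref{cknull}, and
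$$
u(z,\dots,z)=a_1(z)\cdots a_m(z)\quad\text{for null }z.
$$
By Lemma~\ref{null}, $u$ vanishes at a point exactly when one of the factors does.
So $Z(u)$ is the union of the chosen spheres, and
$\cH^{n-2}(Z(u))=m\vol(S^{n-2})$. On the other hand, $\Lambda=n-1$ and
$$
(n-1)\vol(S^n)=2\pi\vol(S^{n-2}).
$$
Thus both inequalities in \eqref{glob} are equalities. This finishes the proof of
Theorem~\ref{global}. It also shows that the factor $m$ in Theorem~\ref{local}
cannot be improved.

\medskip

{\it The shape of the zero set.} The zero set of a conformal Killing vector field
is a union of isolated points and totally umbilical submanifolds (see \cite{De}
and the references there). No such restriction holds in higher rank.

Let $p$ and $q$ be coprime real polynomials on $\mathbb R^n$ of degrees
$a,b\ge1$. Assume that the leading form $p_a$ of $p$ is not divisible by $|x|^2$.
Consider the resultant
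$$
W(x,\xi)=\operatorname{Res}_t\big(p(x+t\xi),\,q(x+t\xi)\big),
$$
formed with the degrees $a$ and $b$. It is homogeneous of degree $ab$ in $\xi$,
and it does not change when $x$ is replaced by $x+t\xi$. So it defines a Killing
field of rank $ab$, which vanishes on the set $\{p=q=0\}$.

The trace-free part of this field is not identically zero. Indeed, choose a null
vector $z$ with $p_a(z)\ne0$. Then $W(x,z)=0$ only if the line $x+\mathbb Cz$
meets the complex variety $\{p=q=0\}$. Such lines fill a set of complex dimension
at most $n-1$, which cannot contain $\mathbb R^n$. For example, in $\mathbb R^3$
there is a nonzero trace-free conformal Killing field of rank two vanishing on any
given ellipse.

\medskip

{\it The Ricci hypothesis.} For $n\ge4$, take a product of two closed hyperbolic
manifolds of dimensions $2$ and $n-2$. Its Ricci curvature is negative, and the
trace-free part of the metric of one factor is a nonzero parallel field. So
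$\Lambda$ cannot be replaced by $\Ric_{\max}$ in these dimensions.

For $n=3$, consider a compact quotient of the metric
$dt^2+e^{2t}dx^2+e^{-2t}dy^2$ that is the suspension of a hyperbolic automorphism
of the torus with positive eigenvalues. The Ricci eigenvalues are $-2,0,0$, so
$\Lambda=0$. The symmetric product of the Killing vector fields $\partial_x$ and
$\partial_y$ descends to the quotient; this is the quadratic integral used in
\cite{BT}. It is a trace-free Killing field without zeros, so \eqref{glob} is
again an equality. It is not parallel, since its eigenvalues are distinct and the
metric is not flat. Hence the strict inequality in Corollary~\ref{vanish} is
needed. Moreover, nonpositive Ricci curvature does not force a conformal Killing
field on a closed three-manifold to be parallel.

\begin{thebibliography}{99}

\bibitem{Bar} C.~B\"ar, Zero sets of solutions to semilinear elliptic systems of
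first order, {\it Invent. Math.} {\bf138} (1999), 183--202.

\bibitem{BT} A.~V.~Bolsinov and I.~A.~Taimanov, Integrable geodesic flows with
positive topological entropy, {\it Invent. Math.} {\bf140} (2000), 639--650.

\bibitem{CL} M.~Ceki\'c and T.~Lefeuvre, Semiclassical analysis on principal
bundles, arXiv:2405.14846.

\bibitem{CLMS} M.~Ceki\'c, T.~Lefeuvre, A.~Moroianu, and U.~Semmelmann, The Pestov
identity on the frame bundle and associated homogeneous fibrations,
arXiv:2511.14556.

\bibitem{DS} N.~S.~Dairbekov and V.~A.~Sharafutdinov, On conformal Killing
symmetric tensor fields on Riemannian manifolds, {\it Mat. Tr.} {\bf13} (2010),
no.~1, 85--145; arXiv:1103.3637.

\bibitem{De} A.~Derdzinski, Zeros of conformal fields in any metric signature,
arXiv:1011.5524.

\bibitem{GPSU} C.~Guillarmou, G.~P.~Paternain, M.~Salo, and G.~Uhlmann, The X-ray
transform for connections in negative curvature, {\it Comm. Math. Phys.}
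{\bf343} (2016), 83--127; arXiv:1502.04720.

\bibitem{HMS} K.~Heil, A.~Moroianu, and U.~Semmelmann, Killing and conformal
Killing tensors, {\it J. Geom. Phys.} {\bf106} (2016), 383--400.

\bibitem{KM} B.~Kruglikov and V.~S.~Matveev, The geodesic flow of a generic metric
does not admit nontrivial integrals polynomial in momenta, arXiv:1510.01493.

\bibitem{LB} C.~LeBrun, Twistor CR manifolds and three-dimensional conformal
geometry, {\it Trans. Amer. Math. Soc.} {\bf284} (1984), 601--616.

\bibitem{Lo} J.~Lohkamp, Curvature $h$-principles, {\it Ann. of Math.} {\bf142}
(1995), 457--498.

\bibitem{Th} J.~A.~Thorpe, On the curvature tensor of a positively curved
$4$-manifold, in {\it Proc. Thirteenth Biennial Seminar of the Canadian
Mathematical Congress}, Vol.~2, 1972, 156--159.

\bibitem{YB} K.~Yano and S.~Bochner, {\it Curvature and Betti Numbers}, Princeton
University Press, 1953.

\end{thebibliography}

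\end{document}
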